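# Finiteness properties and homology of Thompson groups of cloning systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finiteness length of the Thompson group of every cloning system in which strands can be deleted. This covers every action operad with constants. We prove the conjectures of Witzel and Zaremsky that $V_{\rm mock}$, $V_{\rm loop}$ and $F_{\rm loop}$ are of type $\mathrm F_\infty$. We also prove two general formulas for integral homology. They give the homology of the pure braided Thompson group, show that $V_{\rm loop}$ is acyclic, and identify the homology of the asymptotic mapping class group $\mathcal B_g$ with that of $B\mathrm{Diff}^+(\Sigma_g)$ in all degrees.

## 1. Introduction

A cloning system $G=(G_n)$ produces a Thompson-like group $T(G)$ [WZ, Za]. Aramayona, Cantero, Carmona and Gutiérrez [ACCG] relate cloning systems to action operads and crossed simplicial groups. We use the crossed simplicial structure to compute invariants of $T(G)$.

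### Previous results

The groups $F$ and $V$ are of type $\mathrm F_\infty$ [BG, Br]. So are their braided versions [BFMWZ] and many operad groups [Th].

Witzel and Zaremsky attach complexes $L_n$ to a cloning system. For properly graded systems, they prove that $T(G)$ is of type $\mathrm F_m$ if, for large $n$, the group $G_n$ is of type $\mathrm F_m$ and $L_n$ is $(m-1)$-connected. Write $\operatorname{fl}(\Gamma)=\sup\{m:\Gamma\text{ is of type }\mathrm F_m\}$. The main question of [WZ] asks when
$$\operatorname{fl}T(G)=\liminf_n \operatorname{fl}G_n. \tag{1}$$
They conjecture [WZ, §§9–10] that the groups $V_{\rm mock}$, $V_{\rm loop}$ and $F_{\rm loop}$ are of type $\mathrm F_\infty$. These come from the cactus groups, the loop braid groups and the pure loop braid groups. The best result I know towards these conjectures is due to Kodama and Takano [KT], who prove that $V_{\rm mock}$ is finitely presented.

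Szymik and Wahl [SW] proved that $V$ is acyclic. Their work was extended to topological full groups [Li] and to labelled Thompson groups [PW]. Let $\mathcal B_g$ be the asymptotic mapping class group of the closed surface $\Sigma_g$ minus a Cantor set [FK, AF]. Aramayona and Funar [AF] computed $H_k(\mathcal B_g)$ for $k\le 2g/3$.

### New results

Definitions are in §2. A system *has deletions* if it extends to a crossed simplicial group. A *pure* system does not permute its strands. A *symmetric* system maps onto the cloning system of symmetric groups, and the kernel is its *pure part*. Homology is integral throughout.

**Theorem A.** *Let $G$ have deletions. Then $T(G)$ is of type $\mathrm F_m$ if and only if every $G_n$ is of type $\mathrm F_m$ and $L_n$ is $(m-1)$-connected for all large $n$. Thus*
$$\operatorname{fl}T(G)=\min\{\liminf_n\operatorname{fl}G_n,\ 1+\liminf_n\operatorname{conn}L_n\}.$$

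This answers the question of Witzel and Zaremsky for systems with deletions.

**Theorem B.** *The groups $V_{\rm mock}$, $V_{\rm loop}$ and $F_{\rm loop}$ are of type $\mathrm F_\infty$.*

For a pure system $P$, let $\bar H_q(P_n)$ be the quotient of $H_q(P_n)$ by the images of the cloning maps.

**Theorem C.**

1. *If $P$ is pure and has deletions, then, as graded groups,*
$$H_*(T(P))\cong\bigoplus_{k\ge1}\bar H_*(P_k)\otimes H_*(F)^{\otimes k}.$$
2. *Let $G$ be symmetric with deletions, and let $P$ be its pure part. Suppose that, for each $q$, we have $\bar H_q(P_n)=0$ for all large $n$. Then*
$$H_*(T(G))\cong H_*(B|P|),$$
*where $|P|$ is the topological group realizing the simplicial group $P$.*

**Corollary D.**

1. *$V_{\rm loop}$ is acyclic.*
2. *$H_*(\mathcal B_g)\cong H_*(B\mathrm{Diff}^+(\Sigma_g))$ for all $g\ge0$. This is $H_*(\mathrm{Mod}(\Sigma_g))$ for $g\ge2$, and $H_*(BSO(3))$ for the Funar–Kapoudjian group $\mathcal B_0$.*
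3. *Equation (1) fails for the pure cactus groups: its left side is $0$ and its right side is $\infty$.*

The proofs use that $F$ and $V$ are of type $\mathrm F_\infty$ and that $V$ is acyclic.

## 2. Preliminaries

Let $\Delta$ be the category of the sets $[n]=\{1,\dots,n\}$, $n\ge1$, with order-preserving maps. An *edge* of $[n]$ is a pair $\{j,j+1\}$. A *matching* is a set of disjoint edges. The order-preserving surjection collapsing a set $\nu$ of edges is denoted $\varphi_\nu$, and $\sigma_j$ collapses only $\{j,j+1\}$.

We use "$(-1)$-connected" to mean nonempty. Lower connectivity imposes no condition.

### Cloning systems

A *cloning system* consists of groups $G_n$ for $n\ge1$, homomorphisms $\pi:G_n\to S_n$, and injections $\kappa_j:G_n\to G_{n+1}$ for $1\le j\le n$, such that
$$\kappa_j(gh)=\kappa_{\pi(h)j}(g)\kappa_j(h),\qquad \kappa_{j+1}\kappa_l=\kappa_l\kappa_j\quad(l\le j),\qquad \pi(g)\sigma_j=\sigma_{\pi(g)j}\,\pi(\kappa_jg).$$
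The case $l=j$ is axiom (iv+) of [ACCG], which we always assume. We do not need the stabilization maps of [WZ].

The group $T(G)$ consists of classes $[t,g,t']$, where $t,t'$ are binary trees with $n$ leaves and $g\in G_n$. The class is unchanged if we add carets at leaf $j$ of $t'$ and leaf $\pi(g)j$ of $t$, and replace $g$ by $\kappa_jg$. The product is $[t,g,t'][t',h,t'']=[t,gh,t'']$. The classes $[t,1,t']$ form a copy of $F$.

The system is *pure* if $\pi$ is trivial. It is *symmetric* if $\pi$ is onto and commutes with cloning, where permutations are cloned by doubling a strand. In the symmetric case, put $P=\ker\pi$. There is an exact sequence
$$1\to K\to T(G)\to V\to1,$$
and the preimage of $F$ is $T(P)=K\rtimes F$.

A cloning system defines a category $\mathcal H$ with objects $n\ge1$ (compare [ACCG, §7]). Each morphism $n\to k$ is uniquely $\varphi g$, with $g\in G_n$ and $\varphi:[n]\to[k]$ an order-preserving surjection. Composition is determined by
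$$g\sigma_j=\sigma_{\pi(g)j}\,\kappa_j(g).$$
In general $h\varphi=\varphi'\,\varphi^*(h)$, where $\varphi^*$ is an iterated cloning map. Since $\varphi^*$ is injective, all morphisms of $\mathcal H$ are epimorphisms.

The system *has deletions* if $\mathcal H$ extends to a crossed simplicial group $\Delta G$ [FL]. This is a category containing $\Delta$ and $\mathcal H$ in which each morphism $n\to k$ is uniquely $\varphi g$, now with any $\varphi\in\Delta(n,k)$. Its face operators $d_j$ delete strands. For symmetric systems we require $\pi$ to commute with them. Every action operad with constants has deletions: take $\kappa_jg=g\circ_je_2$ and $d_jg=g\circ_je_0$.

Let $D_n$ be the poset of non-invertible morphisms of $\mathcal H$ with source $n$, modulo automorphisms of the target. We put $[f]\le[f']$ if $f'$ factors through $f$. Unique factorization and injectivity of cloning give
$$(D_n)_{\le[\varphi_\mu g]}=\{[\varphi_\nu g]:\varnothing\ne\nu\subseteq\mu\}, \tag{2}$$
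with distinct $\nu$ giving distinct elements. The classes $[\varphi_\mu g]$ with $\mu$ a matching form a subposet $L_n$. This is the face poset of the Witzel–Zaremsky complex.

### Standard tools

We use two results of Brown [Br, §§1–3]. Let $\Gamma$ act cellularly on an $(m-1)$-connected CW complex $X$, with cell stabilizers of type $\mathrm F_m$.

* **(B1)** If $X^{(m)}$ is cocompact, then $\Gamma$ is of type $\mathrm F_m$.
* **(B2)** Suppose that $\Gamma$ is of type $\mathrm F_m$ and $X$ is a directed union of cocompact subcomplexes $X_\alpha$. Then each $X_\alpha$ lies in some $X_\beta$ for which the inclusion is trivial on $\tilde H_{m-1}$, and on $\pi_1$ if $m=2$.

**Lemma 2.1.** *Let $(Y_a)_{a\in A}$ be an increasing or decreasing family of contractible subcomplexes of a CW complex $Y$, indexed by a poset. For a cell $c$, put $A_c=\{a:c\subseteq Y_a\}$. If every $A_c$ is $(r-\dim c-1)$-connected, then there is an $r$-connected map $|A|\to Y$. The value $r=\infty$ is allowed.*

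*Proof.* The homotopy colimit $Z\subseteq|A|\times Y$ is equivalent to $|A|$. Its part over an open cell $c$ is $|A_c|\times c$. So the mapping cylinder of $Z\to Y$ is built from $Z$ by attaching the pairs
$$(\mathrm{Cone}|A_c|,|A_c|)\times(D^{\dim c},\partial D^{\dim c}).$$
Each of these pairs is $r$-connected. ∎

**Lemma 2.2.** *If a finite graph has degrees at most $b$, where $b\ge1$, and more than $2b(r+1)$ vertices, then its independence complex is $r$-connected.*

*Proof.* Induct on $r\ge-1$. Removing the neighbours of one vertex leaves a graph whose independence complex is a cone. Restore these neighbours one at a time. Each link is the independence complex of an induced subgraph missing at most $2b$ vertices, so it is $(r-1)$-connected. ∎

## 3. The finiteness criterion

Let $X$ be a contravariant functor on $\mathcal H$, with morphisms acting on the right. Define
$$RX=\varinjlim_t X(|t|).$$
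Here $t$ runs over the directed set of binary trees, $|t|$ is the number of leaves, and adding a caret at leaf $j$ acts by $\sigma_j$. The group $T(G)$ acts on $RX$ by
$$[t,g,t']\cdot[t',x]=[t,xg^{-1}].$$
This is a form of Jones's construction of Thompson group actions [Jo]. It is also a dyadic version of Drinfeld's description of geometric realization [Dr].

**Lemma 3.1.** *The $T(G)$-set $R\mathcal H(-,k)$ is transitive. If $|t|=k$, the stabilizer of $[t,\mathrm{id}]$ is the subgroup $F(t)\cong F^k$ of $F$ fixing the dyadic partition given by $t$.*

*Proof.* Consider $[u,\varphi g]$. Choose an extension $u'$ of $t$ whose map on leaves is $\varphi$. Then $[u',g,u]$ sends $[u,\varphi g]$ to $[u',\varphi]=[t,\mathrm{id}]$.

Any element of $T(G)$ can be written $[u',g,u]$, with $u,u'$ extending $t$ and with leaf maps $\varphi,\varphi'$. The transition maps of the colimit are injective. So this element fixes $[t,\mathrm{id}]$ exactly when $\varphi g^{-1}=\varphi'$, that is, when $g=1$ and $\varphi=\varphi'$. ∎

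Let $\mathcal C$ be $\mathcal H$ or $\Delta G$. A *free $\mathcal C$-complex* is a contravariant functor to spaces built, in order of dimension, from cells $\mathcal C(-,k)\times D^d$. We call $k$ the *arity* of such a cell. A free complex is a *resolution* if all its values are contractible. By killing homotopy groups, a free complex with $(m-1)$-connected values extends to a resolution using only cells of dimension greater than $m$.

Say that $\mathcal C$ is *of type $\mathrm F_m$* if it has a resolution with finitely many cells of dimension at most $m$. Starting from $\mathcal C(-,1)$ shows that $\mathcal C$ is always of type $\mathrm F_0$.

**Theorem 3.2.** *For any cloning system and any $m\ge0$, the following are equivalent.*

* **(a)** *$\mathcal H$ is of type $\mathrm F_m$.*
* **(b)** *All $G_n$ are of type $\mathrm F_m$, and $D_n$ is $(m-1)$-connected for large $n$.*
* **(c)** *All $G_n$ are of type $\mathrm F_m$, and $L_n$ is $(m-1)$-connected for large $n$.*

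*They imply the next condition, and are equivalent to it if $G$ has deletions.*

* **(d)** *$T(G)$ is of type $\mathrm F_m$.*

*Proof.* Let $E$ be a free $\mathcal H$-complex. The cells of $E(n)$ are the pairs $(e,f)$, with $e$ a cell of $E$ of some arity $k$ and $f\in\mathcal H(n,k)$. The group $G_n$ permutes them freely, with finitely many orbits for each $e$. Let $\partial E(n)$ be the subcomplex of cells with $k<n$.

A class $q\in D_n$ with target $k$ determines a subcomplex $E_q\subseteq\partial E(n)$, the image of $E(k)$. It is isomorphic to $E(k)$, because morphisms are epimorphisms. It contains $(e,f)$ exactly when $q\le[f]$. The poset $(D_n)_{\le[f]}$ has a greatest element, so Lemma 2.1 gives
$$\partial E(n)\simeq|D_n|\qquad\text{if $E(k)$ is contractible for all }k<n. \tag{3}$$

**(a)⇒(b).** Take a resolution $E$ with finite $m$-skeleton. The action on $E(n)$ shows that $G_n$ is of type $\mathrm F_m$. For large $n$, the subcomplex $\partial E(n)$ contains the $m$-skeleton of $E(n)$. Now apply (3).

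**(b)⇒(a).** Construct $E$ by induction on arity. Suppose the cells of arity less than $n$ have been chosen and the values below $n$ are contractible. Attach free $G_n$-cells to $\partial E(n)$ to make it contractible. These are cells of arity $n$, and they do not change the values below $n$.

Finitely many of dimension at most $m$ suffice: use the mapping cylinder of a cellular equivariant map to a model of $EG_n$ with cocompact $m$-skeleton. For large $n$, none of dimension at most $m$ are needed, by (3).

**(b)⇔(c).** Induct on $m$. Both conditions hold for $m=0$. For $m\ge1$, either condition provides, by induction, a resolution $E$ with finite $(m-1)$-skeleton.

Cover $\partial E(n)$ by the $E_q$ with $q\in L_n$. Consider a cell $c=(e,f)$ of arity $k<n$. By (2), $A_c$ is the face poset of the independence complex of a graph with $n-k$ vertices and degrees at most $2$. In particular $A_c$ is nonempty. If $\dim c<m$, then $k$ is bounded independently of $n$, so $A_c$ is $(m-1)$-connected for large $n$ by Lemma 2.2.

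Lemma 2.1 and (3) now give an $m$-connected map $|L_n|\to|D_n|$ for large $n$. Hence one of these spaces is $(m-1)$-connected exactly when the other is.

**(a)⇒(d).** If $E$ is a resolution with finite $m$-skeleton, then $RE$ is a directed union of contractible complexes. By Lemma 3.1, its $m$-skeleton is cocompact and its cell stabilizers are finite powers of $F$. Apply (B1).

**(d)⇒(a), given deletions.** Each morphism of $\Delta G$ is uniquely a morphism of $\mathcal H$ followed by an order-preserving injection. Therefore
$$\Delta G(-,k)|_{\mathcal H}=\coprod_{\varnothing\ne U\subseteq[k]}\mathcal H(-,|U|).$$
A cell over $\Delta G$ thus restricts to finitely many cells over $\mathcal H$, and it suffices to show that $\Delta G$ is of type $\mathrm F_m$.

Let $m\ge1$. By induction, $\Delta G$ has a resolution $E$ with finite $(m-1)$-skeleton. Let $E_\alpha$ range over the subcomplexes consisting of $E^{(m-1)}$ and finitely many $m$-cells. The complexes $RE_\alpha$ are cocompact and $(m-2)$-connected. Their union $RE^{(m)}$ is $(m-1)$-connected.

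By (B2), some inclusion $RE^{(m-1)}\to RE_\beta$ is trivial on $\tilde H_{m-1}$, and on $\pi_1$ if $m=2$. It is also surjective on these groups. Hence $RE_\beta$ is $(m-1)$-connected.

Every surjection in $\Delta$ has a section, so every transition map in the colimit defining $RE_\beta$ has a retraction. It follows that $E_\beta(n)\to RE_\beta$ is injective on components and on all homotopy groups. Thus every $E_\beta(n)$ is $(m-1)$-connected, and $E_\beta$ extends to the required resolution. ∎

**Proof of Theorem A.** It remains to check that $\inf\operatorname{fl}G_n=\liminf\operatorname{fl}G_n$. The maps $\kappa_1$ and $d_1$ are homomorphisms on subgroups of finite index, and $d_1\kappa_1=\mathrm{id}$. So a finite-index subgroup of $G_n$ is a retract of a finite-index subgroup of $G_{n+1}$. Hence $\operatorname{fl}G_n$ is non-increasing. ∎

**Lemma 3.3.** *If $G$ is symmetric and its pure part $P$ satisfies* (a), *then $T(G)$ is of type $\mathrm F_m$.*

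*Proof.* The symmetric groups have deletions and $V$ is of type $\mathrm F_\infty$. By Theorem 3.2, $V$ acts on a contractible complex with cocompact $m$-skeleton and stabilizers conjugate to groups $F(t)$. Let $T(G)$ act through $V$. By (B1), it suffices to show that $K\rtimes F(t)$ is of type $\mathrm F_m$.

Let this subgroup of $T(P)$ act on $RE$, where $E$ is a resolution for $P$ with finite $m$-skeleton. Each set $F(t)\backslash F/F(u)$ is finite, because $F(t)$ has finitely many orbits on sets of dyadic rationals in $(0,1)$ of a given finite size. So the action on the $m$-skeleton is cocompact.

Each cell stabilizer projects isomorphically to the intersection of $F(t)$ with a conjugate of some $F(u)$. This intersection is the stabilizer in $F$ of a finite dyadic set, hence a finite power of $F$. Apply (B1) again. ∎

## 4. Loop braid groups

We first prove a criterion whose connectivity hypothesis does not involve the cloning maps.

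Let $(\Gamma_a)_{a\in A}$ be an increasing family of subgroups of $\Gamma$, indexed by a finite poset. Its *coset poset* $C(A,\Gamma)$ consists of the pairs $(a,g\Gamma_a)$, with $(a,g\Gamma_a)\le(b,g\Gamma_b)$ for $a\le b$ (compare [AH]). We use two facts.

* **(C1)** Let $B\subseteq A$ be downward closed. Suppose that $C(A_{<a},\Gamma_a)$ is $(m-1)$-connected for every $a\notin B$. Then $C(B,\Gamma)\to C(A,\Gamma)$ is $m$-connected. Indeed, adding the elements $a$ in increasing order cones off copies of these posets.
* **(C2)** If $r:A\to A$ is order-preserving and $a\le r(a)$ for all $a$, then $C(A,\Gamma)\simeq C(rA,\Gamma)$.

A *system of supports* on a pure cloning system is an increasing family of subgroups $P_n(U)$, for $U\subseteq[n]$, with $P_n([n])=P_n$ and
$$\kappa_jP_n(U)\subseteq P_{n+1}(\sigma_j^{-1}U),\qquad\text{with equality if }j\notin U. \tag{4}$$

**Theorem 4.1.** *Suppose there is $N\ge1$ such that, whenever $|U|\ge N$, the coset poset of $(P_n(U'))_{U'\subsetneq U}$ in $P_n(U)$ is $(m-1)$-connected. Then $L_n$ is $(m-1)$-connected whenever $\lfloor n/2\rfloor\ge N+2m+2$.*

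*Proof.* **Step 1.** Let $U_1,\dots,U_s\subseteq[n]$ be disjoint and nonempty, with $s\ge N$. We claim that the subgroups
$$P_n\Big([n]\setminus\bigcup_{i\in I}U_i\Big),\qquad \varnothing\ne I\subseteq[s],$$
have an $(m-1)$-connected coset poset in $P_n$.

The coset poset of all the $P_n(U)$ has a greatest element. Let $B$ consist of the sets $U$ disjoint from some $U_i$. Every set outside $B$ has at least $N$ elements, so $C(B,P_n)$ is $(m-1)$-connected by (C1). Apply (C2), enlarging $U$ to the complement of the union of those $U_i$ that it misses.

**Step 2.** For a matching $\nu$, put $P^\nu=\varphi_\nu^*(P_{n-|\nu|})\le P_n$. Let $L(\mu)$ be the coset poset of the $P^\nu$ with $\varnothing\ne\nu\subseteq\mu$, where the $\nu$ are ordered by reverse inclusion. We claim that $L(\mu)$ is $(m-1)$-connected for every matching $\mu$ with $|\mu|\ge N$.

Let $A=\{0<1<2\}^\mu$. The three values mean that a pair of strands is absent, merged or separate. For $a\in A$, let $\nu=a^{-1}(1)$, let $U$ be the complement in $[n]$ of the edges with value $0$, and set
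$$\Gamma_a=\varphi_\nu^*\,P_{n-|\nu|}(\varphi_\nu U).$$
This family is increasing. Raising an entry from $0$ to $1$ uses the equality in (4). Raising an entry from $1$ to $2$ uses the inclusion.

We show by induction on $a\in\{1,2\}^\mu$ that $C(A_{<a},\Gamma_a)$ is $(m-1)$-connected. Let $Z_a$ consist of the $b\le a$ that have a zero entry. Raise the nonzero entries of each such $b$ to those of $a$. By (C2), this identifies $C(Z_a,\Gamma_a)$ up to homotopy with a coset poset from Step 1, taken in $P_{n-|\nu|}\cong\Gamma_a$. So $C(Z_a,\Gamma_a)$ is $(m-1)$-connected. The elements of $A_{<a}\setminus Z_a$ lie in $\{1,2\}^\mu$, so (C1) completes the induction.

Now take $a=(2,\dots,2)$. Replacing zeros by ones gives $C(A_{<a},P_n)\simeq L(\mu)$ by (C2). This proves the claim.

**Step 3.** Since $P$ is pure, $[\varphi_\nu g]=[\varphi_\nu g']$ exactly when $P^\nu g=P^\nu g'$. So $L_n$ is isomorphic to the opposite of the coset poset of the $P^\nu$ over all nonempty matchings $\nu$.

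Call the edge $\{j,j+1\}$ odd or even according to $j$. Let $L'\subseteq L_n$ consist of the elements having an odd edge. Discarding even edges is a deformation retraction of $L'$ onto a copy of $L(\mu_{\rm odd})$, where $\mu_{\rm odd}$ consists of all $\lfloor n/2\rfloor$ odd edges. So $L'$ is $(m-1)$-connected.

Add the remaining elements in increasing order. If $q$ has $d$ edges, all even, its link at that moment is $S^{d-2}*|L'_{>q}|$. Discarding additional even edges retracts $L'_{>q}$ onto a copy of $L(\mu')$ for $P_{n-d}$. Here $\mu'$ comes from the odd edges disjoint from those of $q$, so $|\mu'|\ge\lfloor n/2\rfloor-2d$.

If $d\le m+1$, the second factor of the join is $(m-1)$-connected by Step 2. Otherwise the first factor is. All links are therefore $(m-1)$-connected, and so is $L_n$. ∎

### Proof of Theorem B for $F_{\rm loop}$ and $V_{\rm loop}$

The loop braid group $LB_n$ is the group of welded braids [FRR]. The cloning maps of [WZ, §10] double a strand. Deleting a strand respects the welded braid relations, and the crossed simplicial identities hold on diagrams. So $LB$ is symmetric and has deletions.

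Its pure part $P_n$ is the group of automorphisms of the free group $\langle x_1,\dots,x_n\rangle$ generated by the partial conjugations $\alpha_{ij}:x_i\mapsto x_j^{-1}x_ix_j$. By definition, $V_{\rm loop}=T(LB)$ and $F_{\rm loop}=T(P)$.

Put $P_n(U)=\langle\alpha_{ij}:i,j\in U\rangle$. A pure diagram is a product of generators $\alpha_{ij}^{\pm1}$, one for each classical crossing, indexed by the two strands at that crossing. This gives the inclusion in (4). Doubling a strand other than $i,j$ only reindexes $\alpha_{ij}$, which gives the equality.

We use Griffin's moduli space $M$ of cactus products of $n$ pointed circles [Gr, §2]. It is a finite union of linear subtori of $(S^1)^{n(n-1)}$. Griffin proves that it is a $K(P_n,1)$ [Gr, Theorem 1 and §5], with $\alpha_{ij}$ represented by moving circle $i$ around circle $j$.

In a cactus, the base point of each circle lies either at the global base point or at a non-base point of a unique other circle, its parent. A point of $M$ is therefore a rooted forest on $[n]$ with edges labelled by points of $S^1\setminus\{*\}=(0,1)$. Each forest gives an open cell whose dimension is its number of edges.

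When a label reaches $0$ or $1$, the child moves to the attaching point of its parent. The ancestor relation then becomes strictly smaller. So $M$ is built by attaching these cells in order of the size of the ancestor relation.

Let $M(U)$ be the closed subspace on which all vertices outside $U$ are isolated. It is the cactus space on $U$, and a $K(P_n(U),1)$. Put $\partial M=\bigcup_{U\subsetneq[n]}M(U)$. A forest without isolated vertices has at least $n/2$ edges. Hence $(M,\partial M)$ is $m$-connected for $n\ge2m+1$. The preimage $Y$ of $\partial M$ in the universal cover of $M$ is then $(m-1)$-connected.

Triangulate $M$ so that all the $M(U)$ are subcomplexes. The components of the preimage of $M(U)$ are contractible and are indexed by $P_n/P_n(U)$. These components cover $Y$ and are indexed by the coset poset of the $P_n(U)$ with $U\subsetneq[n]$. For each cell $c$, the poset $A_c$ has a least element, given by the set of non-isolated vertices. By Lemma 2.1, this coset poset is equivalent to $Y$.

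Since $P_n(U)\cong P_{|U|}$ compatibly with supports, Theorem 4.1 applies with $N=2m+1$. Each $P_n$ is of type $\mathrm F_\infty$, because $M$ is a finite complex. Theorem 3.2 and Lemma 3.3 show that $F_{\rm loop}$ and $V_{\rm loop}$ are of type $\mathrm F_m$ for every $m$. ∎

## 5. Cactus groups

The cactus group $J_n$ is generated by involutions $s_I$, one for each interval $I\subseteq[n]$ with $|I|\ge2$. Generators with disjoint intervals commute. If $I'\subseteq I$, then $s_Is_{I'}=s_{I''}s_I$, where $I''$ is the reflection of $I'$ in $I$.

The permutation $\pi(s_I)$ reverses $I$, and
$$\kappa_j(s_I)=\begin{cases}s_{\sigma_j^{-1}I}&j\notin I,\\ s_{\sigma_j^{-1}I}\,s_{\{j,j+1\}}&j\in I.\end{cases} \tag{5}$$
This is a symmetric system with deletions, coming from the cactus action operad [CG]. Its Thompson group is $V_{\rm mock}$ [WZ, KT].

Call two intervals *compatible* if they are disjoint or one contains the other. The Cayley graph with edges $\{g,s_Ig\}$ is the $1$-skeleton of a CAT(0) cube complex $Y$. The cubes at each vertex correspond to sets of pairwise compatible intervals [DJS, Ge]. In particular $J_n$ is of type $\mathrm F_\infty$.

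### Proof of Theorem B for $V_{\rm mock}$

Let $f=\varphi_\mu g:n\to k$, with $\mu$ a nonempty matching. Let $c(f)$ be the cube at $g$ spanned by the intervals in $\mu$. Its vertices are the $s_\nu g$, where $\nu\subseteq\mu$ and $s_\nu=\prod_{e\in\nu}s_e$.

The cubes having $c(f)$ as a facet correspond to the intervals $I\notin\mu$ compatible with all members of $\mu$. These are exactly the preimages of the intervals $\bar I\subseteq[k]$ with $|\bar I|\ge2$. By (5),
$$s_{\bar I}f=\varphi_{\mu'}\,s_I\,s_{\{e\in\mu\,:\,e\subseteq I\}}\,g,$$
where $\mu'$ is obtained from $\mu$ by reflection in $I$. Thus $c(s_{\bar I}f)$ is the facet opposite to $c(f)$ in direction $I$.

The $s_{\bar I}$ generate $J_k$, and intersections of hyperplanes in a CAT(0) cube complex are connected. Therefore the cubes $c(hf)$, for $h\in J_k$, are exactly the cubes crossed by the same set of hyperplanes as $c(f)$.

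For $q=[f]\in L_n$, let $Y_q$ be the intersection of the carriers of these hyperplanes. It is nonempty and convex, hence contractible. By (2), it decreases as $q$ increases.

A vertex $g$ lies in $Y_q$ exactly when some cube at $g$ is crossed by precisely these hyperplanes. By the preceding description, this means that
$$q=[\varphi_\mu s_\nu g]\quad\text{for some nonempty matching $\mu$ and some }\nu\subseteq\mu.$$
Distinct pairs $(\mu,\nu)$ give distinct classes. Indeed, the image of $q$ in the system of symmetric groups records the merged pairs and the order within each pair. By (2), the $q$ with $g\in Y_q$ therefore form the poset of nonempty matchings with oriented edges.

Let $c$ be a $d$-cube at $g$. It lies in $Y_q$ exactly when each edge in $\mu$ is compatible with the $d$ intervals spanning $c$. Each interval excludes at most two edges of $[n]$. So $A_c$ is the face poset of the independence complex of a graph whose vertices are the remaining oriented edges. This graph has at least $2(n-1-2d)$ vertices and degrees at most $5$.

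Fix $m$. For large $n$, Lemma 2.2 shows that $A_c$ is $(m-1)$-connected whenever $d\le m$. Lemma 2.1 gives an $m$-connected map from $|L_n|$ to the contractible complex $Y$. Hence $L_n$ is $(m-1)$-connected, and Theorem 3.2 applies. This completes the proof of Theorem B. ∎

## 6. Homology

We index simplicial abelian groups $M$ by cardinality, so $M(n)$ lies in simplicial degree $n-1$. Let $N_nM$ be the quotient of $M(n)$ by the degenerate elements. By the Dold–Kan theorem, $N_n$ is exact, and there is a decomposition
$$M(n)\cong\bigoplus_{k}\ \bigoplus_{\varphi:[n]\twoheadrightarrow[k]}N_kM, \tag{6}$$
natural in $M$ and in order-preserving surjections.

Say that $M$ has *degree at most $d$* if $N_nM=0$ for $n>d+1$. This property passes to subobjects and quotients. The summand $N_kM$ occurs $\binom{n-1}{k-1}$ times in (6). Consequently:

> **(∗)** If the number of generators of $M(n)$ is bounded by a polynomial in $n$, then $M$ has finite degree.

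### Proof of Theorem C(1)

Here $P$ is a simplicial group, and $T(P)=K\rtimes F$ with $K=RP$. Let $C(n)$ be the bar complex of $P_n$. The bar complex of $K$ is $RC$. By (6) and Lemma 3.1 for the trivial system, there is an isomorphism of complexes of $F$-modules
$$RC\cong\bigoplus_k\mathbb Z[F/F^k]\otimes N_kC,$$
where $F$ acts trivially on $N_kC$.

We have $H_*(T(P))=H_*(F;RC)$ and $H_*(N_kC)=\bar H_*(P_k)$. Moreover $H_i(F)\cong\mathbb Z^2$ is free for all $i\ge1$ [BG]. Shapiro's lemma and the Künneth formula finish the proof. ∎

### Homology of $V$ with coefficients of finite degree

A morphism of $\Delta S$ is a map of nonempty finite sets with a total order on each fibre. A *module* will mean a contravariant functor from $\Delta S$ to abelian groups. Write $H_*(\Delta S;M)$ for the derived functors of the colimit.

These are computed by the complex $(M(n),\partial)$, where $\partial=\sum_i(-1)^{i-1}d_i$ (compare [FL]). To see this, it suffices to check that for $M=\mathbb Z[\Delta S(-,k)]$ this complex resolves $\operatorname{colim}M=\mathbb Z$. A contraction, up to sign, appends a new last element and makes it the greatest element of the fibre over $k$.

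The functor $R$ is exact, and there is a natural map $(RM)_V\to\operatorname{colim}M$. Applying it to projective resolutions gives a map
$$H_*(V;RM)\longrightarrow H_*(\Delta S;M), \tag{7}$$
compatible with long exact sequences. Call $M$ *good* if (7) is an isomorphism. If two terms of a short exact sequence are good, so is the third. Constant modules are good, because $V$ is acyclic [SW].

For $k\ge1$, let $\Phi_k(U)$ be the group of integer-valued functions on the set of injections $[k]\to U$. Extending such functions by zero on non-injective maps makes $\Phi_k$ a module under pullback.

For an $S_k$-module $W$, put $\Phi_k^W=\Phi_k\otimes_{S_k}W$. Since $S_k$ acts freely on injections, this construction is exact in $W$. It can also be viewed as the module of equivariant $W$-valued functions on injections. By (6) and a rank count, $\Phi_k$ has degree at most $k$, and hence so does $\Phi_k^W$.

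**Lemma 6.1.** *Both sides of (7) vanish for $M=\Phi_k^W$.*

*Proof.* Extension by zero along $[n]\subset[n+1]$ contracts the complex $(\Phi_k^W(n),\partial)$, up to sign. So the right side vanishes.

For the left side, a free resolution of $W$ reduces us to $M=\Phi_k$. Let $X=\{0,1\}^{\mathbb N}$. Then $R\Phi_k=C_c(\mathrm{Conf}_kX)$, the group of compactly supported locally constant integer-valued functions on the space of $k$-tuples of distinct points.

For a local homeomorphism $p:Y\to B$ of locally compact totally disconnected Hausdorff spaces, write $p_*:C_c(Y)\to C_c(B)$ for summation over fibres. The $C_c(B)$-module $C_c(Y)$ has stalk $\mathbb Z[p^{-1}(b)]$ at $b$. Taking stalks is exact, commutes with direct sums, and detects isomorphisms.

Consider germs of prefix replacements $uw\mapsto vw$ of $X$. Let $\Omega$ be the space of $k$-tuples of such germs with distinct targets, with the germ topology. The source map $s:\Omega\to X^k$ and the target map $r:\Omega\to\mathrm{Conf}_kX$ are local homeomorphisms. The group $V$ acts on $\Omega$ by postcomposition.

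This action is transitive on each fibre of $s$, since finitely many germs with distinct sources and distinct targets extend to an element of $V$. A stabilizer consists of the elements that are the identity near $k$ given points. It is a directed union of copies of $V$, hence acyclic. Taking stalks over $X^k$, we find that $s_*$ induces
$$H_0(V;C_c(\Omega))\cong C(X^k),\qquad H_i(V;C_c(\Omega))=0\quad(i>0). \tag{8}$$

Let $\tau:X\to X$ be the shift. For a germ $\gamma$ at $y$, let $\theta\gamma$ be the germ at $\tau y$ satisfying $(\theta\gamma)\circ\tau=\gamma$. It has the same target as $\gamma$. Any two germs with the same target have a common iterate under $\theta$. Also, $\theta$ increases the invariant $|v|-|u|$ by one. Thus the germs with a given target form a tree with edges $\{\gamma,\theta\gamma\}$.

Let $\theta_i$ act on the $i$th coordinate of $\Omega$. Form the Koszul complex of the commuting $V$-maps $1-\theta_{i*}$ on $C_c(\Omega)$. Its stalks over $\mathrm{Conf}_kX$ are the chain complexes of products of $k$ trees. So, with augmentation $r_*$, it resolves $C_c(\mathrm{Conf}_kX)$.

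By (8), $H_*(V;C_c(\mathrm{Conf}_kX))$ is the homology of the Koszul complex of the maps $1-\tau_{i*}$ on $C(X)^{\otimes k}$. Here
$$(\tau_*f)(x)=f(0x)+f(1x).$$
Filter $C(X)$ by the number of initial digits on which a function depends. The map $1-\tau_*$ is $-1$ on the constants and the identity on every later filtration quotient. It is therefore invertible, and this Koszul complex is exact. ∎

**Proposition 6.2.** *Every module of finite degree is good.*

*Proof.* Let $M$ have degree at most $d$, and suppose that it vanishes on sets with fewer than $k$ elements. We use descending induction on $k$, from $d+1$ to $1$.

Put $W=M(k)$, and define
$$\epsilon:M\to\Phi_k^W,\qquad(\epsilon x)(u)=u^*x.$$
This is a map of modules, because a non-injective morphism with source $[k]$ factors through a smaller set. It is an isomorphism on sets with at most $k$ elements.

If $k\le d$, the kernel and cokernel of $\epsilon$ have degree at most $d$, so they are good by induction. By Lemma 6.1, the image of $\epsilon$ is good, and hence so is $M$.

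It remains to treat $k=d+1$. The group $M(d+2)$ is spanned by degenerate elements, and $M$ vanishes below $d+1$. So $\partial:M(d+2)\to W$ is zero.

For $1\le a\le d$, choose a morphism $f:[d+2]\to[d+1]$ with successive values
$$1,\dots,a,\ a+1,\ a,\ a+2,\dots,d+1.$$
Exactly two faces of $f$ are injective, and they occur in $\partial$ with the same sign. They are the identity and the transposition $(a\ \ a+1)$. The equation $\partial f^*w=0$ shows that $S_{d+1}$ acts on $W$ by the sign.

Let $C^j(U)$ be the alternating $W$-valued $j$-cochains on the simplex with vertex set $U$, and let $Z^j(U)$ be the cocycles. Each $C^j$ is a module of the form $\Phi_{j+1}^{W'}$, and $\Phi_{d+1}^W=C^d$. The exact sequence
$$0\to W\to C^0\to\dots\to C^{d-1}\to Z^d\to0$$
shows that $Z^d$ is good and has degree at most $d$. For $d=0$, the sequence says that $Z^0$ is constant.

Since $\partial$ vanishes on $M(d+2)$, the map $\epsilon$ takes values in $Z^d$. The kernel and cokernel of $M\to Z^d$ have degree at most $d$ and vanish on sets with at most $d+1$ elements. By (6) they are zero. So $M\cong Z^d$ is good. ∎

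### Proof of Theorem C(2)

Take a resolution $E$ over $\Delta G$, and let $C(n)$ be the cellular chain complex of $E(n)/P_n$. Since $\Delta G(n,k)/P_n=\Delta S(n,k)$, this is a complex of free modules. Its homology modules are $n\mapsto H_q(P_n)$. They have finite degree by hypothesis, so they are good.

By Lemma 3.1, $K$ acts freely on the contractible complex $RE$. The quotient has chain complex $RC$. Comparing hyperhomology spectral sequences through (7) gives
$$H_*(T(G))\cong H_*(V;RC)\cong H_*(\Delta S;C).$$
The last group is the homology of the total complex of $(C(n),\partial)$. This is the homology of the realization of the simplicial space $E/P$. Finally, the maps
$$E/P\longleftarrow(E\times EP)/P\longrightarrow BP$$
are levelwise equivalences, and $|BP|\simeq B|P|$. ∎

## 7. Applications

### Pure braids and pure loop braids

The pure braid groups and pure loop braid groups have free homology, with respective Poincaré polynomials
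$$p_n=\prod_{i<n}(1+ix)\qquad\text{and}\qquad p_n=(1+nx)^{n-1}$$
[Ar, JMM]. By (6) and Theorem C(1), the groups $F_{\rm br}$ and $F_{\rm loop}$ have free homology, with Poincaré series
$$\sum_{k\ge1}\Big(\frac{1+x}{1-x}\Big)^k\ \sum_{n=1}^k(-1)^{k-n}\binom{k-1}{n-1}p_n .$$
This begins $1+4x+22x^2+\cdots$ for $F_{\rm br}$, and $1+6x+64x^2+\cdots$ for $F_{\rm loop}$.

### Proof of Corollary D(1)

For pure loop braids, $H_q(P_n)$ is free of rank $\binom{n-1}{q}n^q$. By (∗), Theorem C(2) applies.

Adding a trivial last strand gives homomorphisms $\iota:P_n\to P_{n+1}$. They satisfy $d_{n+1}\iota=\mathrm{id}$ and $d_i\iota=\iota d_i$ for $i\le n$, where $P_0=1$. Up to sign, they contract the complex $(H_q(P_n),\partial)$ for each $q>0$. So $B|P|$ is acyclic, and hence so is $V_{\rm loop}$. ∎

The same proof applies to $V_{\rm br}$. The contraction also exists for cactus groups, whereas $H_1(V_{\rm mock})\cong(\mathbb Z/2)^2$ [KT]. So the hypothesis on $\bar H_q$ in Theorem C(2) cannot be dropped.

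### Proof of Corollary D(2)

Fix a complex coordinate disc in $\Sigma=\Sigma_g$. For each $n$, choose $n$ disjoint round discs inside it, centred on the real axis and numbered from left to right.

Consider the orientation-preserving diffeomorphisms of $\Sigma$ that send each of the $n$ discs into one of the $k$ discs by a map $z\mapsto az+b$, with $a>0$ and $b\in\mathbb R$. Let $\Delta G(n,k)$ be the set of path components of this space.

The corresponding space of embeddings of discs has convex components, indexed by $\Delta S(n,k)$. By isotopy extension, each fibre of $\Delta G(n,k)\to\Delta S(n,k)$ is a torsor under the mapping class group $P_n$ of $\Sigma$ relative to the $n$ discs. The diffeomorphisms supported in the coordinate disc and preserving the real axis give a copy of $\Delta$. So $G$ is a symmetric system with deletions.

Iterating the inclusion of two discs in one gives a tree of pairs of pants, with seams on the real axis. A triple $[t,h,t']$ is precisely a mapping class of the complement of the limiting Cantor set that preserves this rigid structure outside a compact subsurface. Thus $T(G)=\mathcal B_g$, as defined in [AF, §3].

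Let $\mathrm{Emb}_n$ be the space of orientation-preserving embeddings of $n$ ordered disjoint discs in $\Sigma$. Let $Y_n$ be its homotopy quotient by $\mathrm{Diff}^+(\Sigma)$. By [ES], $Y_n$ is a $K(P_n,1)$. Forgetting discs makes $Y$ a semi-simplicial space. The contractible spaces of round discs in increasing order along the real axis serve as compatible base points. They identify $Y$ with $BP$ up to levelwise equivalence.

The fibre of $Y_{n+1}\to Y_n$ is equivalent to $S^1\times\bigvee_{2g+n-1}S^1$. It has one vertex and $O(n)$ other cells. Since $P_1$ is of type $\mathrm F_\infty$, the space $Y_n$ has a model with $O(n^{2q})$ cells of dimension $q$. By (∗), Theorem C(2) applies, and $H_*(\mathcal B_g)\cong H_*(\|Y\|)$.

The space $\mathrm{Emb}_n$ is naturally equivalent to the space of $n$ oriented frames at distinct points. These spaces form a topological flag complex in which every finite set of vertices has a common neighbour. Its realization is weakly contractible by [GRW, Theorem 6.2]. Hence $\|Y\|\simeq B\mathrm{Diff}^+(\Sigma)$.

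The special cases follow because $\mathrm{Diff}^+(S^2)\simeq SO(3)$ and $\mathrm{Diff}^+(\Sigma_g)$ has contractible components for $g\ge2$ [EE]. ∎

### Proof of Corollary D(3)

The pure cactus group $PJ_n$ has finite index in $J_n$, so it is of type $\mathrm F_\infty$.

For $U\subseteq[n]$ with $|U|\ge3$, count modulo $2$ the letters of a word that reverse exactly the strands labelled by $U$. The defining relations preserve this count, so it gives a homomorphism $PJ_n\to\mathbb Z/2$. These homomorphisms are independent: gather the strands of $U$ using adjacent transpositions, reverse them once, and restore the order using adjacent transpositions.

So the number of generators of $H_1(PJ_n)$ grows exponentially. By (6), infinitely many of the groups $\bar H_1(PJ_k)$ are nonzero. By Theorem C(1), $T(PJ)$ is not finitely generated. (See [KT] for a related non-finite-generation result.) ∎
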